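\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}

\newcommand{\rr}{{\boldsymbol r}}
\newcommand{\bT}{{\bf T}}
\newcommand{\sC}{{\sf C}}
\newcommand{\sX}{{\sf X}}
\newcommand{\sY}{{\sf Y}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cV}{{\cal V}}
\DeclareMathOperator{\tr}{tr}

\title{Energy loss effects in EECs at finite $N_c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Energy Energy correlators (EECs) measured inside jets are now being used to extract the angle $\theta_c$ below which the quark gluon plasma cannot resolve a pair of partons. Analytic treatments of their energy loss describe this angle either by a sharp threshold or by a large $N_c$ dipole formula. Here we remove both approximations. We resum soft medium induced emissions at finite $N_c$, with all color interferences, for the three QCD splitting channels. For one hard splitting the result also retains the formation time. For many splittings we prove, with an error bound, that the quenching weight factorizes into one function per vertex, which gives the leading logarithmic EEC at finite $N_c$ uniformly across $\theta_c$. The effect is sizable for gluon jets, because a gluon pair can rotate into a color singlet and stop radiating. At a gluon quenching factor of $0.22$ the onset of the $g\to gg$ suppression is about $40\%$ weaker than at large $N_c$, and for strong quenching it turns into an enhancement.
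\end{abstract}

\section{Introduction}
A jet crossing the plasma loses energy as a single charge when its constituents are closer than a critical angle $\theta_c$, and as several charges otherwise~\cite{coh}. Energy correlators were proposed as a probe of this angle in~\cite{Andres}. Barata and Mehtar-Tani~\cite{BMT} added radiative energy loss at leading order (LO), by multiplying the in-medium cross-section by quenching factors that switch on through step functions; see also~\cite{BCSS}. The most complete calculation that we know of is due to Mehtar-Tani~\cite{MT26}, and it has been compared to data~\cite{MT26,Bossi}. It resums vacuum-like emissions at leading logarithmic (LL) accuracy and describes the transition with the dipole weight of~\cite{MTT}. It relies on the large $N_c$ limit, on instantaneous splittings, and on a factorization of the multi-parton weight inferred from limiting configurations. The same large $N_c$ dipole enters the resummation of soft logarithms~\cite{CEM}.

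Finite $N_c$ evolution under multiple scattering has been studied for gluon pairs~\cite{Zakharov}, for in-medium splittings~\cite{IT,LMS} and for dipoles treated as open quantum systems~\cite{Arleo}. To our knowledge, it has not been combined with the resummation of jet energy loss. Our aim is to do so and to obtain the resulting EEC. The main results are the LO formula in Eqs.~\eqref{eq:pair}--\eqref{eq:W}, the factorization bound in Eq.~\eqref{eq:fact}, and the resummed correlator in Eqs.~\eqref{eq:Z}--\eqref{eq:final}.

\section{Energy Energy Correlators and in-medium color evolution}
At LL accuracy a jet of energy $p_t$ and radius $R$ is a tree of splittings $a\to bc$ with decreasing angles and independent, uniform azimuths~\cite{KUV,MT26}. Writing $N\equiv N_c$, the splitting probability is $\cK_{bc}\,dz\,d\ln\theta$, where $b$ carries the fraction $z$, $\cK_{bc}=\frac{\alpha_s}{\pi}P_{bc}(z)$ and
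\begin{align}
P_{qg}=C_F\frac{1+z^2}{1-z}\,,\quad
P_{gg}=N\Big[\frac{z}{1-z}+\frac{1-z}{z}+z(1-z)\Big]\,,\quad
P_{q\bar q}=\frac{n_f}{2}\big[z^2+(1-z)^2\big]\,.
\end{align}
The EEC~\cite{Basham} of a jet initiated by parton $a$ is a sum over the vertices $v$ of the tree,
\begin{align}\label{eq:def}
\frac{d\Sigma_a}{d\ln\theta}=\Big\langle Q_{\rm tree}\sum_v \frac{E_v^2}{p_t^2}\,z_v(1-z_v)\,\delta\Big(\ln\frac{\theta}{\theta_v}\Big)\Big\rangle_{\rm trees}\,,
\end{align}
where $E_v$ is the energy entering $v$. The quenching weight $Q_{\rm tree}$ is the average of $e^{-\eta\epsilon}$ over the energy $\epsilon$ lost by the tree, with $\eta=n/p_t$ and $n$ the index of the jet spectrum~\cite{BDMS}.

We compute $Q_{\rm tree}$ in a static medium of length $L$, under the assumptions of~\cite{MTT} but without expanding in $1/N$:
\begin{enumerate}
\item \textbf{Multiple soft scattering}: Hard partons follow straight lines in a Gaussian color field ${\cal A}$, with $\langle {\cal A}^A(t,\rr){\cal A}^B(t',\rr')\rangle=\delta^{AB}\delta(t-t')\,\Gamma(\rr,\rr')$. In the harmonic approximation $\Gamma(\rr,\rr')=\frac12[\Gamma(\rr,\rr)+\Gamma(\rr',\rr')]-\kappa(\rr-\rr')^2$, where $\kappa=\hat q/(4N)$ and $\hat q$ is the adjoint jet quenching parameter.
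\item \textbf{Soft gluon emission}: The lost energy is carried by soft gluons with short, non-overlapping formation times. They are emitted at angles larger than those between the hard partons. Direct and interference terms then have the same rate up to color factors (Eq.~(15) of~\cite{MTT}), so that each gluon couples to the total charge $T^A=\sum_iT_i^A$. We call $dI/d\omega dt$ the rate per unit Casimir.
\end{enumerate}

Let $\rho(t)$ be the color density matrix of the hard partons, weighted by $e^{-\eta\epsilon}$ and averaged over the medium, so that $Q_{\rm tree}=\tr\rho(L)$. For a tree formed at $t=0$ we have $\rho(0)=\cV\cV^\dagger/d_a$, where $d_a$ is the dimension of the initial representation and $\cV$ is the product of the normalized color vertices. Each vertex is an isometry satisfying $(T_b^A+T_c^A)\cV_v=\cV_vT_a^A$. Neither the initial state nor the medium selects a direction in color space, and hence $T^A\rho=\rho T^A$ at all times. Real and virtual emissions therefore contribute to $\partial_t\rho$ the term
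\begin{align}\label{eq:rad}
\int d\omega\frac{dI}{d\omega dt}\Big[e^{-\eta\omega}\,T^A\rho\,T^A-\frac12\{T^2,\rho\}\Big]=-\gamma\,T^2\rho\,,\qquad
\gamma\equiv\int d\omega\frac{dI}{d\omega dt}\big(1-e^{-\eta\omega}\big)\,.
\end{align}
For the scattering term, let $\ell$ run over the lines $i$ in the amplitude and $\bar\imath$ in its conjugate, with $\bT_i\rho=T_i\rho$ and $\bT_{\bar\imath}\rho=-\rho T_i$. The Gaussian average of the color precession gives $-\frac12\sum_{\ell,\ell'}\Gamma(\rr_\ell,\rr_{\ell'})\bT_\ell\cdot\bT_{\ell'}\,\rho$. Using $\sum_\ell\bT_\ell\rho=0$, we arrive at
\begin{align}\label{eq:master}
\partial_t\rho=\Big[\kappa\sum_{\ell<\ell'}(\rr_\ell-\rr_{\ell'})^2\,\bT_\ell\cdot\bT_{\ell'}-\gamma\,T^2\Big]\rho\,.
\end{align}
The derivation also applies when the amplitude and its conjugate contain different partons. For a single parton it gives the usual factor $Q_a=e^{-\lambda C_a}$. We use the variables
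\begin{align}
\lambda=\gamma L\,,\qquad \theta_c^2=\frac{12}{\hat qL^3}\,,\qquad x=\frac{\theta^2}{\theta_c^2}\,.
\end{align}
This is the normalization of $\theta_c$ in~\cite{MT26}; that of~\cite{BMT} has $4$ in place of $12$.

\section{Jet energy loss at leading order}
Consider a hard splitting that occurs at time $t$ in the amplitude and at $t'=t+\tau$, $\tau>0$, in its conjugate. At a time $s>t'$ the daughters are at $r_b=(1-z)\theta(s-t)$ and $r_c=-z\theta(s-t)$ along a common transverse axis, and $r_{\bar b}$, $r_{\bar c}$ follow from $t\to t'$. Define
\begin{align}
\sC=(\bT_b+\bT_c)^2\,,\qquad \sX=(\bT_b+\bT_{\bar b})^2\,,\qquad \sY=\sC-C_b-C_c\,.
\end{align}
Color conservation fixes all six products in Eq.~\eqref{eq:master}:
\begin{align}
&2\,\bT_b\cdot\bT_c=2\,\bT_{\bar b}\cdot\bT_{\bar c}=\sY\,,\qquad
2\,\bT_b\cdot\bT_{\bar c}=2\,\bT_c\cdot\bT_{\bar b}=-\sX-\sY\,,\nonumber\\
&2\,\bT_b\cdot\bT_{\bar b}=\sX-2C_b\,,\qquad 2\,\bT_c\cdot\bT_{\bar c}=\sX-2C_c\,.
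\end{align}
The coefficient of $\sX$ is then $-\kappa(r_b-r_c)(r_{\bar b}-r_{\bar c})$, and that of $\sY$ is $-\kappa(r_b-r_{\bar b})(r_c-r_{\bar c})$. We expand $\rho\propto e^{-\gamma C_as}\sum_\mu p_\mu\Pi_\mu/d_\mu$ in the projectors $\Pi_\mu$ on the multiplets of the pair, which are listed below, and find
\begin{align}\label{eq:pair}
\frac{dp}{ds}=-\Big\{\kappa\theta^2\big[(s-t)(s-t')\,\sX+\tau^2B(\sC)\big]+\gamma\,(\sC-C_a)\Big\}\,p\,,\qquad p_\mu(t')=\delta_{\mu a}\,,
\end{align}
with $B(C)=(1-z)C_b+zC_c-z(1-z)C$.

Before $t'$ the conjugate amplitude contains only the parent. The total Casimir is then $C_a$, and Eq.~\eqref{eq:rad} only builds up the factor $e^{-\gamma C_as}$ that we have extracted. Setting $r_{\bar b}=r_{\bar c}=0$, scattering between $t$ and $t'$ gives $S_3(\tau)=\exp[-\kappa\theta^2B(C_a)\tau^3/3]$. In the hard splitting approximation the cross-section, divided by the vacuum one, is the integral of the color correlator against $e^{i(t-t')/t_f}dt\,dt'/t_f^2$ over $t,t'>0$, where $t_f=2/[z(1-z)p_t\theta^2]$~\cite{DMSTV,IT,BCSS}. Performing the integrals outside the medium, we obtain
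\begin{align}
\frac{d\Sigma^{\rm LO}_a}{d\ln\theta}&=Q_a\sum_{bc}\int dz\,z(1-z)\,\cK_{bc}\,W_{bc}(z,\theta)\,,\label{eq:LO}\\
W_{bc}&=1+\frac{2}{t_f}\int_0^Ldt\,\Big\{\int_t^L\frac{dt'}{t_f}\cos\Big(\frac{\tau}{t_f}\Big)S_3(\tau)\sum_\mu p_\mu(L)-\sin\Big(\frac{L-t}{t_f}\Big)S_3(L-t)\Big\}\,.\label{eq:W}
\end{align}
The function $W$ replaces the product of $1+F_{\rm med}$ and the step functions in~\cite{BMT}. As a check, take $q\to qg$ and $\gamma=0$. Then $B(C_F)=C_F[1+z^2+2z/(N^2-1)]$, while the factorized approximation $\sX,\sY\to0$ gives $B(\sC)\to C_F(1-2z+3z^2)$ at large $N$. These are the factors $\zeta$ and $\chi$ that define $F_{\rm med}$ there, with $\hat q$ in the fundamental representation.

It remains to find the matrices. The matrix $\sC$ is diagonal, with entries $C_\mu$. From $\sX\rho=[T_b^A,[T_b^A,\rho]]$ we get
\begin{align}\label{eq:rates}
(\sX p)_\mu=\sum_{\nu\ne\mu}\big(k_{\mu\to\nu}\,p_\mu-k_{\nu\to\mu}\,p_\nu\big)\,,\qquad
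d_\mu k_{\mu\to\nu}=2\tr\big(\Pi_\nu T_b^A\Pi_\mu T_b^A\big)=d_\nu k_{\nu\to\mu}\ge0\,.
\end{align}
\begin{enumerate}
\item \textbf{Pairs containing a quark}: Operators on the color space of a quark $b$ are singlet or adjoint, so that $\sX$ has eigenvalues $0$ and $N$. By Schur's lemma, the only invariant $\rho$ in its kernel is a multiple of the identity. Thus $\sX\rho=N[\rho-\tr\rho/(d_bd_c)]$, which means
\begin{align}\label{eq:kq}
k_{\mu\to\nu}=\frac{N\,d_\nu}{d_b\,d_c}\,.
\end{align}
For $q\bar q$ the multiplets have $(d_\mu,C_\mu)=(1,0)$ and $(N^2-1,N)$. For $qg$ they have $(N,C_F)$ and $\big(\frac12N(N\mp1)(N\pm2),\,C_F+N\pm1\big)$.

\item \textbf{Gluon pairs}: Exchange symmetry and charge conjugation restrict $\rho$ to six projectors, which we label by their $SU(3)$ names. The antisymmetric ones are the initial state $8_A$, with $(d_\mu,C_\mu)=(N^2-1,N)$, and $10\equiv10\oplus\overline{10}$, with $(\frac12(N^2-1)(N^2-4),2N)$. The symmetric ones are in Table~\ref{tab:gg}. Since $T^A$ commutes with $\rho$, we can replace $T_b$ in $\sX$ by $D=(T_b-T_c)/2$. This operator is odd under exchange, so a symmetric multiplet can only go to $8_A$ or $10$. With $Y_\mu=C_\mu-C_b-C_c$, the rates obey two sum rules,
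\begin{align}\label{eq:sum}
\sum_\nu k_{\mu\to\nu}=2D^2=N-\frac{Y_\mu}{2}\,,\qquad \sum_\nu k_{\mu\to\nu}(Y_\mu-Y_\nu)=N\,Y_\mu\,.
\end{align}
The second one expresses $[T_b^A,[T_b^A,T_b\cdot T_c]]=N\,T_b\cdot T_c$ and holds in every channel. As $Y_{8_A}=-N$ and $Y_{10}=0$, for symmetric $\mu$ they give
\begin{align}\label{eq:kg}
k_{\mu\to8_A}=\frac{Y_\mu^2}{2N}\,,\qquad k_{\mu\to10}=\frac{(2N+Y_\mu)(N-Y_\mu)}{2N}\,.
\end{align}
The reverse rates follow from Eq.~\eqref{eq:rates}. They add up to $3N/2$ for $8_A$ and to $N$ for $10$, as the first sum rule requires. For $SU(3)$, transitions among these multiplets were studied in~\cite{Zakharov}.
\end{enumerate}

\begin{table}[h]
\centering
\begin{tabular}{ccccc}
\toprule
$\mu$ & $1$ & $8_S$ & $27$ & $0$\\
\midrule
$d_\mu$ & $1$ & $N^2-1$ & $N^2(N-1)(N+3)/4$ & $N^2(N+1)(N-3)/4$\\
$C_\mu$ & $0$ & $N$ & $2(N+1)$ & $2(N-1)$\\
$k_{\mu\to8_A}$ & $2N$ & $N/2$ & $2/N$ & $2/N$\\
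$k_{\mu\to10}$ & $0$ & $N$ & $(N+1)(N-2)/N$ & $(N-1)(N+2)/N$\\
\bottomrule
\end{tabular}
\caption{Symmetric two-gluon multiplets and their rates. The last one is absent for $N=3$.}
\label{tab:gg}
\end{table}

For energetic jets $t_f\to0$ at fixed $\theta$, and Eq.~\eqref{eq:W} simplifies. Extend the correlator $S_3\sum_\mu p_\mu(L)$ symmetrically to $t'<t$. It has no kink at $t=t'$, because $S_3=1+O(\tau^3)$, while the generator in Eq.~\eqref{eq:pair} is symmetric in $t,t'$ and annihilates the initial vector at $s=t=t'$. We can therefore integrate by parts in both times. The boundary term is the correlator at $t=t'=0$, and the remaining terms vanish by the Riemann--Lebesgue lemma. Thus $W_{bc}\to w_{bc}(\theta)=\sum_\mu p_\mu(u=1)$, where $u=s/L$ and
\begin{align}\label{eq:ode}
\frac{dp}{du}=-\Big[\frac{3xu^2}{N}\,\sX+\lambda\,(\sC-C_a)\Big]p\,,\qquad p_\mu(0)=\delta_{\mu a}\,.
\end{align}
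The solution is the everywhere convergent series
\begin{align}\label{eq:series}
w_{bc}=\sum_{j,l\ge0}(-\lambda)^j(-x)^l\sum_\mu p^{(j,l)}_\mu\,,\qquad
(j+3l)\,p^{(j,l)}=(\sC-C_a)\,p^{(j-1,l)}+\frac3N\,\sX\,p^{(j,l-1)}\,,
\end{align}
with $p^{(0,0)}_\mu=\delta_{\mu a}$ and vanishing coefficients for negative indices. By the Feynman--Kac formula we also have
\begin{align}\label{eq:FK}
w_{bc}=\Big\langle\exp\Big[-\lambda\int_0^1du\,\big(C_{\mu(u)}-C_a\big)\Big]\Big\rangle\,,
\end{align}
where $\mu(u)$ is a Markov chain that starts at $a$ and jumps with rates $3xu^2k_{\mu\to\nu}/N$. The pair hops between multiplets and radiates with the Casimir of the one it occupies. In particular, $w_{qg}\le1\le w_{q\bar q}$ at all angles. Four limits can be written in closed form.
\begin{enumerate}
\item \textbf{Large $N$}: At fixed $N\lambda$, a $qg$ or $gg$ pair leaves the multiplets with $C_\mu=C_a$ at the rate $3xu^2$. It lands on $C_\mu=C_a+N+O(1)$ and does not return. Hence
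\begin{align}\label{eq:planar}
w_{qg},\,w_{gg}\to e^{-N\lambda}+N\lambda\int_0^1du\,e^{-xu^3-N\lambda(1-u)}\,,\qquad w_{q\bar q}\to1\,.
\end{align}
This is the dipole weight of~\cite{MTT} used in~\cite{MT26,CEM}. It never exceeds one.

\item \textbf{Large angles}: Write $w_{bc}=(Q_bQ_c/Q_a)\langle e^{-J}\rangle$, where $J=\lambda\int_0^1du\,Y_{\mu(u)}$ is bounded. By the second sum rule, the conditional mean of $Y$ decays between $u$ and $u'$ by the factor $e^{-x(u'^3-u^3)}$. Since
\begin{align}\label{eq:int}
\int_0^\infty du'\int_0^{u'}du\,e^{-x(u'^3-u^3)}=\Gamma(\tfrac43)^2\,x^{-2/3}\,,
\end{align}
we have $\langle J^2\rangle=O(x^{-2/3})$, and therefore
\begin{align}
w_{bc}=\frac{Q_bQ_c}{Q_a}\Big[1+\Gamma(\tfrac43)\,\lambda\,(C_b+C_c-C_a)\,x^{-1/3}+O(x^{-2/3})\Big]\,.
\end{align}
Independent energy loss is reached for any $N$, but only as $(\theta_c/\theta)^{2/3}$.

\item \textbf{Small angles}: Histories with at most one jump give $w_{bc}=1+c_{bc}\,x+O(x^2)$, with
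\begin{align}
c_{bc}=\frac1N\sum_\mu k_{a\to\mu}\,\phi\big(\lambda(C_\mu-C_a)\big)\,,\qquad
\phi(y)=3\int_0^1du\,u^2e^{-y(1-u)}-1\,.
\end{align}
Explicitly, $\phi(y)=3(y^2-2y+2-2e^{-y})/y^3-1$, and for $N=3$
\begin{align}\label{eq:slopes}
c_{qg}=\tfrac14\phi(2\lambda)+\tfrac58\phi(4\lambda)\,,\qquad
c_{gg}=\tfrac14\phi(-3\lambda)+\tfrac34\phi(5\lambda)\,,\qquad
c_{q\bar q}=\tfrac19\phi(-3\lambda)\,.
\end{align}
At the same $Q_g$, Eq.~\eqref{eq:planar} gives $\phi(3\lambda)$ for both $qg$ and $gg$. Table~\ref{tab:c} shows that this is a good approximation for quarks and a poor one for gluons, where the singlet term $\phi(-3\lambda)$ competes with the others. The function $c_{gg}(\lambda)$ is convex, starts from zero with a negative slope and grows without bound. It thus changes sign exactly once, at $\lambda\simeq1.1$.

\item \textbf{Strong quenching}: All histories in Eq.~\eqref{eq:FK} contribute positively. Keeping only those with a single jump $8_A\to1$, and using $\sum_\nu k_{\mu\to\nu}\le2N$, we get
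\begin{align}
Q_g\,w_{gg}\ge\frac{6x\,e^{-2x}}{N^2-1}\int_0^1du\,u^2e^{-N\lambda u}\ \underset{\lambda\to\infty}{\simeq}\ \frac{12\,x\,e^{-2x}}{(N^2-1)(N\lambda)^3}\,.
\end{align}
A gluon pair is suppressed at most by a power of $\lambda$, whereas a single gluon is suppressed exponentially. So $w_{gg}\to\infty$ at any fixed angle, and the limits of large $N$ and strong quenching do not commute.
\end{enumerate}

\begin{table}[h]
\centering
\begin{tabular}{cccccc}
\toprule
$\lambda$ & $Q_g$ & large $N$ dipole & $c_{qg}$ & $c_{gg}$ & $c_{q\bar q}$\\
\midrule
$0.25$ & $0.47$ & $-0.163$ & $-0.158$ & $-0.131$ & $+0.024$\\
$0.5$ & $0.22$ & $-0.286$ & $-0.272$ & $-0.175$ & $+0.058$\\
$1$ & $0.05$ & $-0.456$ & $-0.421$ & $-0.051$ & $+0.175$\\
$1.5$ & $0.01$ & $-0.565$ & $-0.513$ & $+0.455$ & $+0.433$\\
\bottomrule
\end{tabular}
\caption{Coefficient of $\theta^2/\theta_c^2$ in $w_{bc}$ for $N=3$, from the closed forms in Eq.~\eqref{eq:slopes}.}
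\label{tab:c}
\end{table}

These features pass directly to the EEC. Setting $W=w$ in Eq.~\eqref{eq:LO} and integrating over $z$, the ratio to the vacuum is $Q_q\,w_{qg}$ for quark jets and $Q_g(14N\,w_{gg}+n_f\,w_{q\bar q})/(14N+n_f)$ for gluon jets.

\section{Jet energy loss to all orders}
We now allow any number of vacuum-like splittings, formed at $t=0$ as in~\cite{MT26}. Partons softer than a scale $\omega_0\sim p_t/n$ have too little energy to act as hard sources, so we keep in $\cK_{bc}$ only the splittings with both daughters above $\omega_0$. A tree then has at most $M=p_t/\omega_0$ partons, and its total splitting rate per unit $\ln\theta$ is bounded by some $\Lambda=O(\alpha_s)$. Below, $K$ stands for constants that depend only on $N$, $\lambda$ and $M$.

The size of Eq.~\eqref{eq:master} grows exponentially with the number of partons. Nevertheless, the three functions $w_{bc}$ suffice. We will show that, after averaging over azimuths,
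\begin{align}\label{eq:fact}
\Big|\,Q_{\rm tree}-Q_a\prod_vw_v(\theta_v)\Big|\le K\sum_{v\ne v_*}h(\theta_v)\,,\qquad
h(\theta)=\min\Big\{\frac{\theta}{\theta_c},\Big(\frac{\theta_c}{\theta}\Big)^{2/3}\Big\}\,,
\end{align}
where $v_*$ is the vertex with the largest $h$. One vertex can thus lie anywhere in the transition region at no cost. For two angles $\theta_2<\theta_1$ the smaller value of $h$ is at most $(\theta_2/\theta_1)^{2/5}$. Equation~\eqref{eq:fact} therefore establishes the factorization up to power corrections proposed in~\cite{MT26}, for every tree and every $N$.

To derive it, we undo the medium average in Eq.~\eqref{eq:master} and pass to the frame that precesses with the partons. If $U_i(t)$ is the adjoint Wilson line of parton $i$ and $O_{ij}=U_i^TU_j$, then
\begin{align}\label{eq:G}
Q_{\rm tree}&=\big\langle\tr G(L,0)\rho(0)\big\rangle\,,\qquad G(t',t)={\rm T}\exp\Big[-\gamma\int_t^{t'}ds\,\cC(s)\Big]\,,\nonumber\\
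\cC&=\sum_A\Big(\sum_iU_i^{AB}T_i^B\Big)^2=\sum_iC_i+2\sum_{i<j}O_{ij}^{AB}\,T_i^AT_j^B\,.
\end{align}
Since $0\le\cC\le M^2N$, the operator norm of $G$ is at most one. The Cauchy--Schwarz inequality gives $\|F^{AB}T_i^AT_j^B\|\le N\|F\|_2$ for any real matrix $F$, where $\|F\|_2^2=\tr F^TF$. We also need the adjoint dipole, which follows from the scattering term of Eq.~\eqref{eq:master}. For partons at relative angle $\theta_{ij}$ and $t<t'$, the independence of the field at different times gives
\begin{align}\label{eq:dip}
\big\langle\tr O_{ij}(t)^TO_{ij}(t')\big\rangle=(N^2-1)\exp\Big[-\frac{\theta_{ij}^2}{\theta_c^2}\,\frac{t'^3-t^3}{L^3}\Big]\,.
\end{align}
Two estimates follow.
\begin{enumerate}
\item \textbf{Unresolved partons}: Move parton $i$ by an angle $\delta$, so that $U_i\to U_i'$. Equation~\eqref{eq:dip} at $t=0$ gives $\langle\|U_i-U_i'\|_2^2\rangle\le2(N^2-1)\delta^2/\theta_c^2$ throughout the medium. Duhamel's formula gives $\|G-G'\|\le\gamma\int_0^Lds\,\|\cC-\cC'\|$. Hence $Q_{\rm tree}$ changes by at most $K\delta/\theta_c$, wherever the other partons are.

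\item \textbf{Resolved partons}: Divide the partons into groups, and define $\cC_0$ and $G_0$ by dropping the terms of $\cC$ that connect different groups. The operator $\cC_0$ is still a sum of squares, with $0\le\cC_0\le M^2N$. Put $I(t)=\gamma\int_0^tds\,(\cC-\cC_0)$. As usual for a rapidly varying perturbation, we integrate by parts:
\begin{align}
G_0(L,0)-G(L,0)&=\int_0^Ldt\,G(L,t)\,\dot I(t)\,G_0(t,0)\nonumber\\
&=I(L)\,G_0(L,0)-\gamma\int_0^Ldt\,G(L,t)\,\big[\cC I-I\cC_0\big]\,G_0(t,0)\,.
\end{align}
The mean norm of this difference is at most $(1+2\lambda M^2N)\max_t\langle\|I(t)\|\rangle$. From Eqs.~\eqref{eq:dip} and~\eqref{eq:int},
\begin{align}
\Big\langle\Big\|\int_0^tds\,O_{ij}(s)\Big\|_2^2\Big\rangle\le2(N^2-1)\,\Gamma(\tfrac43)^2L^2\Big(\frac{\theta_c}{\theta_{ij}}\Big)^{4/3}\,.
\end{align}
Hence $Q_{\rm tree}$ changes by at most $K\sum(\theta_c/\theta_{ij})^{2/3}$, where the sum runs over the dropped pairs.
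\end{enumerate}

Call a vertex $v\ne v_*$ narrow if $\theta_v\le\theta_c$ and wide otherwise. Angular ordering and the choice of $v_*$ imply that all ancestors of $v_*$ are wide. They also imply that all descendants of $v_*$, or of a narrow vertex, are narrow.

We first set all narrow angles to zero. Each parton moves by at most the sum of these angles, so by the first estimate the cost is $K\sum_{\rm narrow}h(\theta_v)$. The partons issued from a narrow vertex now share one Wilson line. Through $(T_b+T_c)\cV_v=\cV_vT_a$ they can be replaced exactly by their parent.

In the remaining tree we put the two daughters of $v_*$ in one group, and every other parton in a group of its own. Two partons in different groups have a wide last common vertex $v$. Their angular separation is a vector of length $\theta_v$ and uniform azimuth $\varphi$, plus a vector that does not depend on $\varphi$. Measuring $\varphi$ from the latter gives $\theta_{ij}\ge\theta_v|\sin\varphi|$. As $|\sin\varphi|^{-2/3}$ is integrable, the second estimate allows us to replace $G$ by $G_0$ at an average cost $K\sum_{\rm wide}h(\theta_v)$.

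In $G_0$ each isolated parton gives the number $Q_i$. The medium average of the remaining two-parton operator is color invariant. By Schur's lemma, it acts between the vertices $\cV_{v_*}^\dagger$ and $\cV_{v_*}$ as $w_{v_*}(\theta_{v_*})$ times the quenching factor of the parent of $v_*$. The result is
\begin{align}
Q_a\,w_{v_*}(\theta_{v_*})\prod_{\rm wide}w_v(\infty)\prod_{\rm narrow}w_v(0)\,,
\end{align}
where $w_v(0)=1$ and $w_v(\infty)$ is the product of the daughters' quenching factors divided by the parent's. Finally, the two estimates applied to a single splitting show that each limiting value differs from $w_v(\theta_v)$ by at most $Kh(\theta_v)$. There are fewer than $M$ factors, each bounded by $e^{N\lambda}$, and Eq.~\eqref{eq:fact} follows.

A product over vertices can be summed with the standard generating functional method~\cite{KUV,MTTs,MT26}. Let $Z_a(E,\vartheta)$ be the average of $\prod_vw_v$ over trees of energy $E$ with angles below $\vartheta$. Let $H_a(E,\vartheta;\theta)$ be the same average including the sum in Eq.~\eqref{eq:def}, normalized to $E^2$. Conditioning on whether a splitting occurs in the first interval $d\ln\vartheta$, we find
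\begin{align}
\frac{\partial Z_a}{\partial\ln\vartheta}&=\sum_{bc}\int dz\,\cK_{bc}\Big\{w_{bc}(\vartheta)\,Z_bZ_c-Z_a\Big\}\,,\label{eq:Z}\\
\frac{\partial H_a}{\partial\ln\vartheta}&=\sum_{bc}\int dz\,\cK_{bc}\Big\{w_{bc}(\vartheta)\big[z^2H_bZ_c+(1-z)^2Z_bH_c\big]-H_a\Big\}\,,\qquad\vartheta>\theta\,,\label{eq:H}
\end{align}
where $b$ and $c$ have energies $zE$ and $(1-z)E$. The boundary conditions are $Z_a\to1$ for $\vartheta\to0$, and $H_a=\sum_{bc}\int dz\,z(1-z)\,\cK_{bc}\,w_{bc}(\theta)Z_bZ_c$ at $\vartheta=\theta$.

To bound the error, note that the right-hand side of Eq.~\eqref{eq:fact} is at most $K\sum_{v<v'}\sqrt{h(\theta_v)h(\theta_{v'})}$. The inclusive density of $j$ vertices in $\ln\theta$ is at most $\Lambda^j$, and $\int_0^\infty\sqrt{h}\,d\theta/\theta=5$. The inclusive quenching factor therefore equals $Q_aZ_a(p_t,R)$ up to $K\Lambda^2$. In the EEC the measured vertex either belongs to the pair $v,v'$ or is a third one, which gives
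\begin{align}\label{eq:final}
\Big|\frac{d\Sigma_a}{d\ln\theta}-Q_a\,H_a(p_t,R;\theta)\Big|\le K\Big[\Lambda^2\sqrt{h(\theta)}+\Lambda^3\Big]\,.
\end{align}
The correlator itself is of order $\alpha_s$. The error is at most of order $\alpha_s^2$, falls to $\alpha_s^3$ far from $\theta_c$, and contains no logarithm of $R/\theta$ or $R/\theta_c$. Equations~\eqref{eq:Z} and~\eqref{eq:H}, with the weights of Eq.~\eqref{eq:series}, thus give the LL correlator at finite $N$ uniformly in $\theta/\theta_c$.

The correlator per jet, $e_a=H_a/Z_a$, obeys
\begin{align}
\frac{\partial e_a}{\partial\ln\vartheta}=\sum_{bc}\int dz\,\cK_{bc}\,w_{bc}(\vartheta)\frac{Z_bZ_c}{Z_a}\Big[z^2e_b+(1-z)^2e_c-e_a\Big]\,.
\end{align}
The description by a medium modified anomalous dimension found in~\cite{MT26} therefore survives at finite $N$. The single dipole weight must, however, be replaced by a different function in each channel.

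\section{Conclusion and Discussion}
We have computed the effect of radiative energy loss on the EEC without the large $N_c$ approximation, both at LO with a finite formation time and at LL accuracy with a bounded error. At small angles the large $N_c$ dipole describes $q\to qg$ to better than $10\%$ over the range of Table~\ref{tab:c}. For $g\to gg$ the exact coefficient is smaller in magnitude by about $20\%$ at $Q_g=0.47$ and by about $40\%$ at $Q_g=0.22$, and it eventually changes sign. Since the onset of decoherence measures the combination $c_{bc}/\theta_c^2$, this difference bears directly on extractions of $\theta_c$ from gluon-rich samples. We have not attempted such a fit.

The results hold within the two assumptions of Section~2, and do not include medium response or hadronization. Equation~\eqref{eq:W} uses straight trajectories, which fail for asymmetric splittings~\cite{BCSS}. The energy loss term does not depend on the transverse positions, so it can also be added to the four-body evolution of~\cite{LMS}, which avoids that approximation. Equation~\eqref{eq:final} controls the treatment of color on the LL shower. It does not cover next-to-leading logarithms in the vacuum or finite formation times, and its constant is not uniform in $p_t/\omega_0$.

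A natural next step is to resum soft logarithms at finite $N_c$, as suggested in~\cite{CEM}. The operator $G$ in Eq.~\eqref{eq:G} is the average of $\bigotimes_i{\rm T}\exp\big(i\int dt\,\xi^AU_i^{AB}T_i^B\big)$ over a white noise with $\langle\xi^A(t)\xi^B(t')\rangle=2\gamma\,\delta^{AB}\delta(t-t')$. Every multi-parton quenching weight is thus a correlator of one random $SU(N)$ matrix field on the space of directions. This is the form of initial condition used by the finite $N_c$ evolution of~\cite{Weigert}.

\end{document}
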